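\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SLpm}{\operatorname{SL}^{\pm}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Cantor systems of quasi-isometric groups with prescribed symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medynets, Sauer and Thom characterized bi-Lipschitz equivalence of finitely generated groups by topological orbit equivalence of free Cantor actions. We show that the set of orbit equivalences in this characterization can be prescribed. Countably many pairwise bi-Lipschitz equivalent infinite groups always act freely and minimally on one Cantor set with a common topological full group, and the orbit equivalences between these actions, modulo the full group, can be made to form any given countable group. We also solve the realization problem of these authors for $\Zb^d$. Every homomorphism from a countable group to the real $d\times d$ matrices of determinant $\pm1$ occurs as the matrix invariant of a uniquely ergodic system, and the possible images of this invariant are exactly the countable subgroups.
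\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The large-scale geometry of a group can be recovered from its actions on the Cantor set. Starting from Gromov's topological couplings, Medynets, Sauer and Thom \cite[Theorem~3.2]{MST} proved that two finitely generated groups are bi-Lipschitz equivalent precisely when they have topologically orbit equivalent free Cantor actions. Li \cite{Li} independently obtained this for countable groups, together with a characterization of quasi-isometry by Kakutani equivalence. These theorems produce one equivalence and give no information on the others. We strengthen them by prescribing all of the equivalences (Theorem~\ref{thm:main}). Given countably many bi-Lipschitz equivalent infinite groups and a countable group $Q$, we find free minimal actions whose orbit equivalences, up to the topological full group, are exactly the elements of $Q$. For trivial $Q$ the orbit equivalence is as unique as it can be. The same holds in the setting of quasi-isometry.

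For actions of $\Zb^d$, a matrix of determinant $\pm1$ is attached in \cite{MST} to every measure preserving orbit equivalence, and each single such matrix is shown to occur. The question which groups of matrices arise from the self-equivalences of one system is left open there. For odometers the relevant matrices are rational \cite{GPS}. Theorem~\ref{thm:matrices} answers the question: the groups that arise are exactly the countable ones. One may also prescribe the outer automorphism group together with its matrix representation, and require unique ergodicity.

Both results come from Theorem~\ref{thm:extension}, by which any homomorphism from a countable group to the outer automorphism group of a system is realized by the whole outer automorphism group of an extension. The closest earlier results are these. Zucker \cite{Zucker}, extending work of Cortez and Petite \cite{CP}, embedded every countable group into the centralizer of a free minimal Cantor action of any countably infinite group. Bruce and Takeishi \cite{BT} recently proved that every countable group is the outer automorphism group of some topological full group. For our applications the acting group, a factor, and the outer action on that factor all have to be prescribed, and unique ergodicity has to be preserved.

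The results are stated in Section~\ref{sec:results}. In Section~\ref{sec:adding} we create the desired symmetries, in Section~\ref{sec:removing} we destroy all others, and Section~\ref{sec:model} supplies a base system for $\Zb^d$. The proofs are assembled in Section~\ref{sec:proofs}. Section~\ref{sec:further} lists what we have not been able to decide.

\section{Basic definitions}

Throughout, $\Gamma$ and $\Lambda$ are infinite finitely generated groups, and finite sets count as countable. A \emph{system} $(X,\Gamma)$ is a free minimal action of $\Gamma$ on a Cantor set $X$. Its \emph{topological full group} $[[X,\Gamma]]$ is the countable group of homeomorphisms that are locally given by elements of $\Gamma$.

\begin{definition}
Let $(X,\Gamma)$ and $(X',\Lambda)$ be systems. A homeomorphism $\phi\colon U\to U'$ between non-empty clopen subsets of $X$ and $X'$ is a \emph{Kakutani equivalence} if
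\[\phi(\gamma x)=\alpha_\phi(\gamma,x)\phi(x)\qquad\text{whenever }x,\gamma x\in U\]
for a continuous $\Lambda$-valued function $\alpha_\phi$, and likewise for $\phi^{-1}$. If $U=X$ and $U'=X'$, then $\phi$ is a \emph{topological orbit equivalence} (often called a continuous orbit equivalence).
\end{definition}

By minimality, Kakutani equivalence of systems is transitive. The topological orbit equivalences from $(X,\Gamma)$ to itself form the normalizer of $[[X,\Gamma]]$ in the homeomorphism group of $X$.

\begin{theorem}[Medynets \cite{Me}; see also {\cite[Section~2]{MST}}]
If $(X,\Gamma)$ is a system, then every automorphism of $[[X,\Gamma]]$ is conjugation by a unique homeomorphism of $X$.
\end{theorem}

We therefore identify $\aut([[X,\Gamma]])$ with the group of topological self-orbit equivalences, and put
\[\out(X,\Gamma)=\aut([[X,\Gamma]])/[[X,\Gamma]].\]
Our geometric input is the following form of Gromov's construction.

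\begin{theorem}[{\cite[Section~3]{MST}, \cite[Section~2.1]{Li}}]\label{thm:coupling}
If $\Gamma$ and $\Lambda$ are quasi-isometric, then $\Gamma\times\Lambda$ acts freely on a second countable, totally disconnected, locally compact Hausdorff space in such a way that each of the two groups has a compact open fundamental domain. If they are bi-Lipschitz equivalent, the two domains can be taken equal.
\end{theorem}

Fix a finite symmetric generating set $S$ of $\Gamma$. We use the Cayley graph with edges $\{\gamma,s\gamma\}$, $s\in S$, and the corresponding metric on $\Gamma$ and on its free orbits. A \emph{half-space} is an infinite subset $C\subset\Gamma$ that is left by only finitely many edges. There are countably many half-spaces, and $\Gamma$ is one of them. If $\Delta\subset\Gamma$ is finite, then $\Delta\gamma\subset C$ for all but finitely many $\gamma\in C$.

An \emph{orbit map} of a system $(X,\Gamma)$ is a continuous map $\psi\colon X\to X$ with $\psi(\gamma x)=\alpha(\gamma,x)\psi(x)$ for a continuous $\alpha\colon\Gamma\times X\to\Gamma$. By freeness, $\alpha$ is unique and satisfies the cocycle identity $\alpha(\eta\gamma,x)=\alpha(\eta,\gamma x)\alpha(\gamma,x)$.

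\begin{lemma}\label{lem:basic}
Let $(X,\Gamma)$ be a system.
\begin{enumerate}
\item There are only countably many continuous cocycles $\Gamma\times X\to\Gamma$. For $x,x'\in X$, only countably many orbit maps send $x$ to $x'$.
\item Let $G\supset\Gamma$ be a group of homeomorphisms of $X$. An orbit map that coincides with an element of $G$ on a non-empty open set is everywhere locally given by elements of $G$. In particular, a self-orbit equivalence that is the identity on a non-empty open set lies in $[[X,\Gamma]]$.
\item Every Kakutani equivalence from $(X,\Gamma)$ to itself extends to an orbit map $\Phi$ which is a local homeomorphism and whose cocycle $\alpha$ gives a quasi-isometry $\alpha(\cdot,x)\colon\Gamma\to\Gamma$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A cocycle is determined by the finitely many locally constant maps $\alpha(s,\cdot)$, $s\in S$. An orbit map is determined on a dense orbit by its cocycle and one value.

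(2) Use $\psi(x)=\alpha(\gamma,x)^{-1}\psi(\gamma x)$, where $\gamma$ moves $x$ into the given open set.

(3) Let $\phi\colon U\to U'$ be given. By minimality there is a continuous $b\colon X\to\Gamma$ with $b(x)x\in U$ for all $x$ and $b=1$ on $U$. Put $\Phi(x)=\phi(b(x)x)$, and define $\Phi'$ from $\phi^{-1}$ in the same way. Both are orbit maps and local homeomorphisms. They are Lipschitz on orbits, since their cocycles take finitely many values on $S\times X$. The maps $\Phi'\Phi$ and $\Phi\Phi'$ move points a bounded distance along their orbits, so $\Phi$ is a quasi-isometry on each orbit.
\end{proof}

For amenable $\Gamma$ we need two standard facts. An action on a compact metrizable space is uniquely ergodic if and only if the F{\o}lner averages of every continuous function converge uniformly to a constant. The orbit relation of a probability measure preserving action is, off an invariant null set, an increasing union of Borel equivalence relations with finite classes \cite{OW80}.

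\section{Prescribing the orbit equivalences}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $(\Gamma_i)_{i\in I}$ be a non-empty countable family of infinite finitely generated groups, and let $Q$ be any countable group.
\begin{enumerate}
\item The $\Gamma_i$ are pairwise bi-Lipschitz equivalent if and only if there is a Cantor set $X$ carrying free minimal actions of all $\Gamma_i$ with one and the same topological full group $[[X]]$, and a free action of $Q$ commuting with all of them, such that
\[\aut([[X]])=[[X]]\rtimes Q.\]
\item The $\Gamma_i$ are pairwise quasi-isometric if and only if there are pairwise Kakutani equivalent systems $(X_i,\Gamma_i)$ with $\out(X_i,\Gamma_i)\cong Q$ for all $i$.
\end{enumerate}
\end{theorem}

In (1), the topological orbit equivalences from $(X,\Gamma_i)$ to $(X,\Gamma_j)$ are thus exactly the products $fq$ with $f\in[[X]]$ and $q\in Q$. The family has to be countable up to isomorphism, because $[[X]]$ has only countably many finitely generated subgroups. Quasi-isometric non-amenable groups are bi-Lipschitz equivalent by Whyte's theorem \cite{Whyte}, so we obtain the following.

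\begin{corollary}
Countably many pairwise quasi-isometric non-amenable finitely generated groups, for instance the free groups of all finite ranks $n\geq2$, admit free minimal Cantor actions any two of which are topologically orbit equivalent in exactly one way modulo the topological full group.
\end{corollary}

Now let $(X,\Zb^d)$ be a system with an ergodic invariant probability measure $\mu$, and let $\aut_\mu([[X,\Zb^d]])$ be the group of self-orbit equivalences preserving $\mu$. For $\phi$ in this group, define a matrix $A_\mu(\phi)$ by
\[A_\mu(\phi)\,n=\int_X\alpha_\phi(n,x)\,d\mu(x),\qquad n\in\Zb^d.\]
The map $\Psi^1(\phi)$ of \cite{MST} on $H^1(\Zb^d,\Rb)$ is the transpose of $A_\mu(\phi)$. By \cite[Theorem~4.7]{MST}, $A_\mu$ is a homomorphism to the group $\SLpm_d(\Rb)$ of matrices of determinant $\pm1$. It is trivial on $[[X,\Zb^d]]$, whose elements have cocycles cohomologous to $(n,x)\mapsto n$. If the system is uniquely ergodic, then every self-orbit equivalence preserves $\mu$, so $A_\mu$ is defined on $\out(X,\Zb^d)$. The next theorem strengthens \cite[Theorem~4.8]{MST}.

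\begin{theorem}\label{thm:matrices}
Let $d\geq1$, let $Q$ be a countable group, and let $\rho\colon Q\to\SLpm_d(\Rb)$ be a homomorphism. Then there are a uniquely ergodic system $(X,\Zb^d)$ and an isomorphism $Q\cong\out(X,\Zb^d)$ under which $A_\mu$ becomes $\rho$.

A subgroup of $\SLpm_d(\Rb)$ is the image of $\aut_\mu([[X,\Zb^d]])$, for some system and some ergodic measure, if and only if it is countable.
\end{theorem}

Both theorems will be deduced from a result on extensions. Let $(Y,\Gamma)$ be a system, $Q$ a countable group and $\rho\colon Q\to\out(Y,\Gamma)$ any homomorphism. Consider the countable group
\[G=\{(\theta,q)\in\aut([[Y,\Gamma]])\times Q\mid\theta\text{ represents }\rho(q)\}.\]
It acts on $Y$ through the first coordinate. We write $\bar g\in Q$ for the second coordinate of $g$. The kernel of $g\mapsto\bar g$ is $[[Y,\Gamma]]$, which contains $\Gamma$. Say that $g,g'\in G$ \emph{agree at} $y\in Y$ if $\bar g=\bar g'$ and $gy=g'y$.

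\begin{theorem}\label{thm:extension}
There are a system $(X,\Gamma)$, an action of $G$ on $X$ by topological orbit equivalences that extends the action of $\Gamma$, and a continuous $G$-equivariant map $\pi\colon X\to Y$ with the following properties.
\begin{enumerate}
\item We have $gx=g'x$ if and only if $g$ and $g'$ agree at $\pi(x)$.
\item Every Kakutani equivalence from $(X,\Gamma)$ to itself is locally given by elements of $G$, and the action of $G$ induces an isomorphism $Q\cong\out(X,\Gamma)$.
\item If $\Gamma$ is amenable and $(Y,\Gamma)$ is uniquely ergodic, then $(X,\Gamma)$ is uniquely ergodic.
\end{enumerate}
\end{theorem}

\section{Adding symmetries}\label{sec:adding}

We keep $Y$, $Q$, $\rho$ and $G$ as above. Since $\Gamma$ acts freely, the set of points at which two given elements of $G$ agree is clopen. Choose a set $T_0\subset G$ of representatives for $Q$ and put $T=\Gamma T_0$. At any given point, every element of $G$ agrees with exactly one element of $T$.

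By an \emph{extension} we mean a non-empty, compact, metrizable, totally disconnected $G$-space $Z$ with a continuous equivariant map $\pi\colon Z\to Y$, such that $gz=g'z$ whenever $g$ and $g'$ agree at $\pi(z)$. It is \emph{strict} if the converse holds as well. Maps of extensions are continuous, equivariant and compatible with $\pi$. An extension that maps to a strict one is strict. The group $\Gamma$ acts freely on every extension. Since $g\gamma$ and $\alpha_g(\gamma,y)g$ agree at $y$, we have
\begin{equation}\label{eq:pullback}
g\gamma z=\alpha_g(\gamma,\pi(z))\,gz\qquad(g\in G,\ \gamma\in\Gamma,\ z\in Z).
\end{equation}
In particular, $G$ permutes the $\Gamma$-invariant probability measures on $Z$. The aim of this section is the following statement.

\begin{proposition}\label{prop:adding}
There is a strict extension on which $\Gamma$ acts minimally. If $\Gamma$ is amenable and $(Y,\Gamma)$ is uniquely ergodic, it can be chosen uniquely ergodic for $\Gamma$.
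\end{proposition}

As in \cite{Zucker,FSZ}, we exploit the freedom in gluing colourings. For a finite set $L$, let
\[B(L)=\{(y,x)\in Y\times L^G\mid x(g)=x(g')\text{ whenever }g,g'\text{ agree at }y\},\]
with the action $g(y,x)=(gy,x(\,\cdot\,g))$. This is an extension, and restriction to $T$ identifies it with $Y\times L^T$ as a space. A continuous function $w\colon Z\to L$ on an extension defines a map of extensions
\[\hat w\colon Z\to B(L),\qquad\hat w(z)=\bigl(\pi(z),(w(gz))_{g\in G}\bigr).\]

Let $Z$ be strict and let $E\subset G$ be finite and symmetric with $1\in E$. An \emph{$E$-colouring} of a clopen set $D\subset Z$ is a continuous map $w\colon D\to\{1,\dots,|E|\}$ such that $w(ez)\neq w(z)$ whenever $e\in E$ and $z,ez$ are distinct points of $D$.

\begin{lemma}\label{lem:greedy}
Every $E$-colouring of a clopen subset of $Z$, possibly empty, extends to $Z$.
\end{lemma}

\begin{proof}
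Fixed point sets in $Z$ are clopen. Hence the uncoloured set has a finite clopen partition none of whose members contains two distinct points $z,ez$ with $e\in E$. Go through the members in turn, and give each point the least colour not yet used by its fewer than $|E|$ neighbours $ez\neq z$.
\end{proof}

Exhaust $G$ by finite symmetric sets $1\in E_1\subset E_2\subset\cdots$. For $y\in Y$, let $\mathcal G_n(y)$ be the graph without loops whose vertices are the classes of $G$ under agreement at $y$, the class of $g$ being joined to that of $eg$ for $e\in E_n$. Its degrees are less than $|E_n|$. Let $K$ be the space of all $(y,(x_n)_{n\geq1})$ such that $(y,x_n)\in B(\{1,\dots,|E_n|\})$ and $x_n$ gives different values to adjacent vertices of $\mathcal G_n(y)$, for every $n$. Then $K$ is an extension. It is strict: if $g$ and $g'$ take the same value at a point of $K$, then $x_n(g)=x_n(g')$ for all $n$, and we may choose $n$ with $g'g^{-1}\in E_n$. If $Z$ is strict, then $E_n$-colourings $w_n$ of $Z$, one for each $n$, define a map of extensions $Z\to K$ by $x_n(g)=w_n(gz)$.

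\begin{lemma}\label{lem:dense}
Let $Z$ be a strict extension and let $O_1,\dots,O_l\subset K$ be non-empty and open. There is a map of extensions $p\colon Z\to K$ such that $p(\Gamma z)$ meets $O_j$ for all $z$ and $j$.
\end{lemma}

\begin{proof}
Pick $(y_j,(x_{j,n})_n)\in O_j$. There are $N$, a finite set $W\subset G$ and clopen neighbourhoods $B_j$ of $y_j$ such that $O_j$ contains every point $(y,(x_n)_n)\in K$ with $y\in B_j$ and $x_n|_W=x_{j,n}|_W$ for $n\leq N$. We may assume that two elements of $E_NW$ agree at a point of $B_j$ if and only if they agree at $y_j$.

Put $E=W^{-1}E_NW$. By Baire's theorem we can choose one point in each $B_j$ so that these points lie in distinct $G$-orbits and avoid the boundaries of the fixed point sets of all $e\in E$. Replace the $B_j$ by small clopen neighbourhoods of these points. Then, for $e\in E$, we have $eB_j\cap B_k=\emptyset$ unless $j=k$ and $e$ fixes $B_j$ pointwise.

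If $e$ fixes $B_j$ pointwise, then $\rho(\bar e)=1$ by Lemma~\ref{lem:basic}(2), so $e'=(\id,\bar e)$ belongs to $G$. This element agrees with $e$ on $B_j$ and commutes with $\Gamma$. Let $E'$ be a finite symmetric set containing $1$ and all these $e'$, and let $\kappa$ be an $E'$-colouring of $Z$. Choose non-empty clopen sets $B_j'\subset Y$ and elements $\gamma_{j,c}\in\Gamma$ such that the sets $\gamma_{j,c}B_j'$, $1\leq c\leq|E'|$, are disjoint subsets of $B_j$. Put
\[D_j=\bigcup_c\gamma_{j,c}\bigl(\pi^{-1}(B_j')\cap\kappa^{-1}(c)\bigr).\]
Each $D_j$ meets every $\Gamma$-orbit, because $Y$ is minimal. Moreover,
\begin{equation}\label{eq:separated}
z\in D_j,\quad e\in E,\quad ez\in D_k\qquad\Longrightarrow\qquad j=k\text{ and }ez=z.
\end{equation}
Indeed, $j=k$ and $ez=e'z$ by the choice of the $B_j$. Both points lie over the same set $\gamma_{j,c}B_j'$. Hence $\gamma_{j,c}^{-1}z$ and $e'\gamma_{j,c}^{-1}z$ both have colour $c$, and so they are equal.

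For $n\leq N$, $g\in W$ and $z\in D_j$, put $w_n(gz)=x_{j,n}(g)$. Suppose that $g'z'=egz$ with $g'\in W$, $z'\in D_k$ and $e\in E_n$. By \eqref{eq:separated}, $k=j$ and $z'=z$. By strictness, $g'$ and $eg$ agree at $\pi(z)$, hence at $y_j$, so that $x_{j,n}(g')=x_{j,n}(eg)$. For $e=1$ this shows that $w_n$ is well defined. If $egz\neq gz$, then $eg$ and $g$ do not agree at $\pi(z)$, hence not at $y_j$, so $x_{j,n}(eg)\neq x_{j,n}(g)$. Thus $w_n$ is an $E_n$-colouring of $\bigcup_jWD_j$. Extend it to $Z$, and choose any $E_n$-colouring for $n>N$. The resulting map $p$ sends $D_j$ into $O_j$.
\end{proof}

In the next two lemmas, $\Gamma$ is amenable and $\mu$ is the unique invariant probability measure on $Y$. It is ergodic, non-atomic and $G$-invariant. Let $\hat\mu$ be the product of $\mu$ and the uniform Bernoulli measure on $B(L)=Y\times L^T$. The random labelling in the following proof is the device of Ab\'ert and Weiss \cite{AW}.

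\begin{lemma}\label{lem:bernoulli}
Let $Z$ be a strict extension, let $v_1,\dots,v_l\in C(B(L))$, and let $\varepsilon>0$. There is a continuous $w\colon Z\to L$ such that
\[\Bigl|\int v_j\circ\hat w\,d\nu-\int v_j\,d\hat\mu\Bigr|<\varepsilon\]
for all $j$ and all $\Gamma$-invariant probability measures $\nu$ on $Z$.
\end{lemma}

\begin{proof}
We may assume that $|v_j|\leq1$ and that $v_j(y,x)$ depends only on $y$ and $x|_W$, for a finite set $W\subset T$. It suffices to reach the bound $4\varepsilon$.

Call two distinct elements $g,g'\in W$ \emph{linked} if $\mu\{y\mid gy=g'y\}>0$. Then $\bar g\neq\bar g'$ by the choice of $T$. The $\Gamma$-invariant set $\{y\mid g'y\in\Gamma gy\}$ is conull, so almost every point of $Y$ is fixed by some $e\in G$ with $\bar e=\bar g'\bar g^{-1}$. Hence there are a finite symmetric set $E\ni1$ and a Borel set $Y_0$ of positive measure such that, for every point of $Y_0$ and every linked pair, such an $e$ can be found in $E$. Fix an $E$-colouring $\kappa_0\colon Z\to J=\{1,\dots,|E|\}$. Call $c\in J^W$ \emph{good} if $c_g\neq c_{g'}$ for all linked pairs.

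Take a finite clopen partition of $Y$. Let $R\colon J\times Y\to L$ be random, with independent uniformly distributed constant values on the sets $\{i\}\times P$, where $P$ is an atom of the partition. Put
\[v_{j,c}(y)=v_j\bigl(y,(R(c_g,gy))_{g\in W}\bigr).\]
If $c$ is good, the pairs $(c_g,gy)$, $g\in W$, are distinct for almost every $y$. Also $Wy\cap Wy'=\emptyset$ for almost every $(y,y')$. So, as the mesh of the partition tends to zero, the expectation of $\int v_{j,c}\,d\mu$ tends to $\int v_j\,d\hat\mu$ and its variance tends to zero. Fix an $R$ for which these two integrals differ by less than $\varepsilon$, for all $j$ and all good $c$. By unique ergodicity there is a finite set $\Delta\subset\Gamma$ with
\begin{equation}\label{eq:average}
\Bigl|\frac1{|\Delta|}\sum_{\gamma\in\Delta}v_{j,c}(\gamma y)-\int v_j\,d\hat\mu\Bigr|<2\varepsilon\qquad\text{for all $y$, all $j$ and all good $c$.}
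\end{equation}

Next, there is a continuous $b\colon Y\to\Gamma$ such that the map $r(y)=b(y)y$ satisfies
\begin{equation}\label{eq:centres}
r(g\gamma y)=r(gy)\in Y_0\quad(g\in W,\ \gamma\in\Delta),\qquad r(gy)=r(g'y)\quad(g,g'\text{ linked})
\end{equation}
for all $y$ outside a set of measure less than $\varepsilon$. To see this, take a finite Borel subrelation far along an exhaustion of the orbit relation. Let $r$ select one point in each class, lying in $Y_0$ whenever possible. This gives a Borel map $b$ as required, since almost every orbit meets $Y_0$. Then make $b$ continuous by changing it on a set of sufficiently small measure.

Define $\kappa(z)=\kappa_0(b(\pi z)z)$ and $w(z)=R(\kappa(z),\pi z)$. Suppose that $y=\pi(z)$ satisfies \eqref{eq:centres}, and put $c_g=\kappa(gz)$. The elements $b(g\gamma y)g\gamma$ and $b(gy)g$ agree at $y$, so $\kappa(g\gamma z)=c_g$. Therefore $v_j(\hat w(\gamma z))=v_{j,c}(\gamma y)$ for $\gamma\in\Delta$.

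We check that $c$ is good. Let $g,g'$ be linked, and let $e\in E$ fix $r(gy)$ with $\bar e=\bar g'\bar g^{-1}\neq1$. Then $e\,b(gy)g$ and $b(g'y)g'$ agree at $y$. For $z_1=b(gy)gz$ this gives $c_g=\kappa_0(z_1)$ and $c_{g'}=\kappa_0(ez_1)$. These colours differ, because $ez_1\neq z_1$ by strictness.

So \eqref{eq:average} applies to the $\Delta$-average of $v_j\circ\hat w$ at $z$. Integrating against $\nu$, which projects to $\mu$, gives the bound $4\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:measures}
Let $Z$ be a strict extension, let $u_1,\dots,u_l\in C(K)$, and let $\varepsilon>0$. There is a map of extensions $p\colon Z\to K$ such that, for each $j$, the integrals of $u_j\circ p$ against any two $\Gamma$-invariant probability measures differ by less than $\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $|u_j|\leq1$ and that $u_j$ depends only on $y$ and the values $x_n(g)$ with $n\leq N$ and $g$ in a finite set $W$. Let $L=\{0,1\}^k$. A point $(y,x)\in B(L)$ labels each vertex of $\mathcal G_n(y)$ by $k$ bits. We colour part of this graph in $k$ rounds. In round $i$, consider the uncoloured vertices whose $i$-th bit is $1$ and whose neighbours all have $i$-th bit $0$. Each of them receives the least colour not used by its neighbours.

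The outcome at the class of a given $g$ is a locally constant function of $(y,x)$. Let $P\subset B(L)$ be the clopen set on which all classes of elements of $W$ get coloured for all $n\leq N$. Then
\[\hat\mu(P)\geq1-N|W|\bigl(1-2^{-|E_N|}\bigr)^k,\]
which exceeds $1-\varepsilon/6$ for large $k$. Let $v_j$ be the function on $B(L)$ that vanishes off $P$ and is obtained on $P$ by inserting these colours into $u_j$.

Apply Lemma~\ref{lem:bernoulli} to $1_P,v_1,\dots,v_l$ with tolerance $\varepsilon/6$ to obtain $w$. For $n\leq N$, give $z\in Z$ the colour of the class of $1$ for the labelling $\hat w(z)$, if there is one. The procedure is equivariant, so this is an $E_n$-colouring of a clopen subset of $Z$. Extend these colourings by Lemma~\ref{lem:greedy}, choose arbitrary ones for $n>N$, and let $p$ be the resulting map. Then $u_j\circ p=v_j\circ\hat w$ on $\hat w^{-1}(P)$, a set of measure greater than $1-\varepsilon/3$ for every invariant $\nu$. Hence $\int u_j\circ p\,d\nu$ differs from $\int v_j\,d\hat\mu$ by less than $\varepsilon/2$.
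\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adding}]
We choose maps of extensions $p_n\colon K\to K$ inductively and let
\[Z=\{(z_n)_{n\geq1}\in K^{\Nb}\mid z_n=p_n(z_{n+1})\text{ for all }n\}.\]
This is a strict extension. Fix a countable base of $K$. By Lemma~\ref{lem:dense}, we can arrange that the $p_n$-image of every $\Gamma$-orbit meets each non-empty set $(p_k\circ\dots\circ p_{n-1})^{-1}(O)$, where $k\leq n$ and $O$ is one of the first $n$ basic sets. Then every $\Gamma$-orbit in $Z$ meets every non-empty set $\{z\mid z_k\in O\}$. So $Z$ is minimal.

In the amenable, uniquely ergodic case, use Lemma~\ref{lem:measures} instead. Arrange that the integrals of $u\circ p_k\circ\dots\circ p_n$ against invariant measures differ by less than $1/n$, for $k\leq n$ and for the first $n$ functions $u$ of a dense sequence in $C(K)$. Then $Z$ has exactly one $\Gamma$-invariant probability measure, and this measure is $G$-invariant. Its support is a strict extension. The support is minimal, because every non-empty closed $\Gamma$-invariant set carries an invariant measure.
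\end{proof}

\section{Removing symmetries}\label{sec:removing}

\begin{proposition}\label{prop:removing}
Let $(Z,\Gamma)$ be a system, and let $\Gamma\subset G\subset\aut([[Z,\Gamma]])$ be a countable group all of whose elements have open fixed point sets. There are a system $(X,\Gamma)$, an action of $G$ on $X$ by topological orbit equivalences extending that of $\Gamma$, and a continuous $G$-equivariant map $\pi\colon X\to Z$ such that
\begin{enumerate}
\item all but countably many fibres of $\pi$ are points, and these points are dense in $X$;
\item every Kakutani equivalence from $(X,\Gamma)$ to itself is locally given by elements of $G$.
\end{enumerate}
\end{proposition}

We shall blow up a sequence of generic $G$-orbits into Cantor sets that can be recognized from the orbit structure alone. Blow-ups of this kind are known as semicocycle extensions, and they are used to restrict centralizers and normalizers of Toeplitz subshifts in \cite{GP}. Controlling automorphisms through asymptotic pairs is also a familiar idea; see \cite{DDMP}.

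A \emph{marking at} $z_*\in Z$ is a locally constant function $f$ on $Z\setminus\{z_*\}$ with finitely many values. It \emph{separates $z$ and $z'$ along} $C\subset\Gamma$ if $f(\gamma z)$ and $f(\gamma z')$ are defined and different for infinitely many $\gamma\in C$. The parity checks in the next proof are in the spirit of \cite{OW75}.

\begin{lemma}\label{lem:marking}
Let $z_*\in Z$.
\begin{enumerate}
\item Let $U\subset Z$ be clopen and $F\subset\Gamma$ finite. There is a marking at $z_*$ that separates along $\Gamma$ every pair $z,z'$ for which $D=\{\gamma\mid1_U(\gamma z)\neq1_U(\gamma z')\}$ is a non-empty subset of $F$.
\item Let $z\neq z'$ and let $C$ be a half-space. There is a marking at $z_*$ that separates $z$ and $z'$ along $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We choose clopen neighbourhoods $Z=N_1\supset N_2\supset\cdots$ shrinking to $z_*$, non-empty clopen sets $V_k$, and $\delta_k\in\Gamma$, such that
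\[V_k,\quad N_{k+1},\quad\delta_kV_k,\quad\delta_kN_{k+1}\]
are pairwise disjoint subsets of $N_k$. For this, take $\delta_k\neq1$ with $\delta_kz_*\in N_k$, and split a small clopen neighbourhood of $z_*$ into $V_k$ and $N_{k+1}$. Let $\Delta_k\subset\Gamma$ be finite with $Z=\Delta_k^{-1}V_k$. A greedy choice gives $m$ and a map $\chi$ from $\Gamma$ to the standard basis of $(\Zb/2)^m$ that is injective on every translate $F\gamma$. Define
\[f(z)=\sum_{\eta\in F\Delta_k^{-1}}1_U(\eta z)\,\chi(\eta)\in(\Zb/2)^m\qquad\text{for }z\in V_k.\]
With two extra symbols, put $f=*$ on the sets $\delta_kV_k$ and $f=\circ$ on the rest of $Z\setminus\{z_*\}$. This is a marking.

Let $z,z'$ be as in the statement. Suppose that $f(\gamma z)$ and $f(\gamma z')$ are defined and equal for all $\gamma$ outside a finite set $F'$. Choose $\gamma_k\in\Delta_k$ with $\gamma_kz\in V_k$. These elements are distinct. So, for large $k$, we have $\gamma_k\notin F'$ and hence $\gamma_kz'\in V_l$ for some $l$.

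If $l>k$, then $f(\delta_k\gamma_kz)=*$ and $f(\delta_k\gamma_kz')=\circ$. Thus $\delta_k\gamma_k\in F'$ and $\delta_kV_k$ meets $F'z$, which happens for only finitely many $k$. If $l<k$, then in the same way $\delta_l\gamma_k\in F'$ and $\delta_lV_l$ meets $F'z'$. This leaves finitely many possibilities for $l$, hence for $\gamma_k$, hence for $k$. So $l=k$ for large $k$. But then
\[f(\gamma_kz)-f(\gamma_kz')=\sum_{\eta\in D\gamma_k^{-1}}\chi(\eta)\neq0,\]
a contradiction.

(2) A half-space contains a translate $\Delta\gamma$ of every finite set $\Delta$. So, by minimality, there are distinct $\gamma_k\in C$ with $\gamma_kz\to z_*$. After passing to a subsequence, $\gamma_kz'$ converges to some $z''$, and the points $\gamma_kz$, $\gamma_kz'$ are pairwise distinct and different from $z_*$ and $z''$. The two sequences then have disjoint closures in $Z\setminus\{z_*\}$. Hence a $\{0,1\}$-valued locally constant function on this space separates them.
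\end{proof}

We now choose the points to be blown up. Let $z_0\in Z$ be arbitrary. Given $z_0,\dots,z_{n-1}$, put $M_n=Gz_0\cup\dots\cup Gz_{n-1}$, and let $\mathcal E_n$ be the set of orbit maps $\psi$ of $Z$ with $\psi(z_0)\in M_n$. It is countable by Lemma~\ref{lem:basic}(1), and it contains the identity. By Baire's theorem we can choose $z_n$ outside the following sets, for all $\psi\in\mathcal E_n$:
\begin{enumerate}
\item[(a)] the countable set $G\psi(M_n)$;
\item[(b)] the boundaries of the closed sets $\psi^{-1}(z)$, $z\in M_n$, and $\{z\mid\psi(z)=gz\}$, $g\in G$.
\end{enumerate}
The orbits $Gz_n$ are distinct. Let $M$ be their union.

\begin{lemma}\label{lem:generic}
Let $\psi$ be an orbit map of $Z$ with $\psi(M)\subset M$ that is not constant on any non-empty open set. Then $\psi$ coincides with an element of $G$ on a non-empty open set.
\end{lemma}

\begin{proof}
Choose $n\geq1$ with $\psi\in\mathcal E_n$, and write $\psi(z_n)=gz_m$. If $m>n$, then $z_m\in G\psi(M_m)$, contrary to (a). If $m<n$, then $\psi$ is constant near $z_n$ by (b). So $m=n$, and $\psi=g$ near $z_n$ by (b).
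\end{proof}

There are countably many pairs $(U,F)$ as in Lemma~\ref{lem:marking}(1), and countably many triples $(z,z',C)$ as in Lemma~\ref{lem:marking}(2) with $z,z'\in M$. Enumerate them together, and let $f_n$ be a marking at $z_n$ provided by the lemma for the $n$-th item. Partition $Z\setminus\{z_n\}$ into non-empty compact open sets on which $f_n$ is constant; these sets converge to $z_n$. Let $f_n'$ map each of them homeomorphically onto $\{0,1\}^{\Nb}$. The limit values of $\tilde f_n=(f_n,f_n')$ at $z_n$ then form a Cantor set.

Let $X$ be the closure, in the product of $Z$ and the relevant compact ranges, of
\[\bigl\{\bigl(z,(\tilde f_n(gz))_{n\geq0,\,g\in G}\bigr)\bigm|z\in Z\setminus M\bigr\}.\]
The group $G$ acts by $h(z,(a_{n,g}))=(hz,(a_{n,gh}))$, and the projection $\pi\colon X\to Z$ is equivariant. The coordinate $a_{n,g}$ equals $\tilde f_n(gz)$ unless $gz=z_n$. So the fibres over $Z\setminus M$ are points, and they are dense by construction. If $z\in Gz_n$, then any two elements of $G$ that send $z$ to $z_n$ coincide near $z$. Hence the undetermined coordinates over $z$ are all equal, and the fibre is a Cantor set.

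A non-empty closed $\Gamma$-invariant subset of $X$ projects onto $Z$, so it contains all one-point fibres. Thus $(X,\Gamma)$ is a system, and all fibres are nowhere dense. Two elements of $G$ that coincide on an open subset of $Z$ coincide on its preimage, again by density. In particular, $G$ acts by topological orbit equivalences.

A locally constant function on $X$ depends on finitely many coordinates. Therefore
\begin{equation}\label{eq:null}
\text{every locally constant function on $X$ is constant on all but finitely many fibres.}
\end{equation}
Call $x,x'\in X$ \emph{asymptotic along} $C\subset\Gamma$ if, for every locally constant $u$, we have $u(\gamma x)=u(\gamma x')$ for all but finitely many $\gamma\in C$. Each $f_n\circ\pi$ extends to a locally constant function on $X$. So the choice of the markings gives:
\begin{enumerate}
\item[(A1)] If $x,x'$ are asymptotic along $\Gamma$, then $\pi(x)=\pi(x')$.
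\item[(A2)] If $x,x'\in\pi^{-1}(M)$ are asymptotic along a half-space, then $\pi(x)=\pi(x')$.
\end{enumerate}
For (A1), note that otherwise some clopen $U\subset Z$ contains exactly one of $\pi(x),\pi(x')$, and the corresponding set $D$ in Lemma~\ref{lem:marking}(1) is finite and non-empty.

\begin{lemma}\label{lem:descent}
Let $\Phi$ be an orbit map of $X$ as in Lemma~\ref{lem:basic}(3). Then $\pi\circ\Phi$ maps $\pi^{-1}(M)$ into $M$ and is constant on all but finitely many fibres of $\pi$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the cocycle of $\Phi$. We begin with an observation. Suppose that $x,x'$ lie in one fibre, and that $\alpha(\gamma,x')=\alpha(\gamma,x)t$ for a fixed $t\in\Gamma$ and all $\gamma$ in a set $C'$. Then
\begin{equation}\label{eq:transport}
\text{$\Phi(x)$ and $t\Phi(x')$ are asymptotic along every bounded neighbourhood of $\alpha(C',x)$.}
\end{equation}
Indeed, for $\gamma\in C'$ and $\lambda=\alpha(\gamma,x)$ we have $\lambda\Phi(x)=\Phi(\gamma x)$ and $\lambda t\Phi(x')=\Phi(\gamma x')$. Now apply \eqref{eq:null} to the functions $u\circ\eta\circ\Phi$, with $\eta$ in a ball of $\Gamma$.

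By \eqref{eq:null}, the maps $\alpha(s,\cdot)$, $s\in S$, are constant on all fibres except those over a finite set $Z_0\subset M$. Fix $z\in M$, and let $F$ be the finite set of all $\gamma$ with $\gamma z\in Z_0$. By the cocycle identity, the function $\alpha(\cdot,x)$, for $x\in\pi^{-1}(z)$, is determined by the values $\alpha(s,\gamma x)$ with $s\in S$ and $\gamma\in F$. So the fibre splits into finitely many non-empty relatively clopen \emph{pieces} on which $\alpha(\cdot,x)$ is independent of $x$. If $z\notin\Gamma Z_0$, there is only one piece.

The set $\alpha(\Gamma,x)$ is coarsely dense. So \eqref{eq:transport}, with $C'=\Gamma$ and $t=1$, and (A1) show that $\Phi$ maps each piece into a single fibre. Pieces are infinite and $\Phi$ is finite-to-one, so that fibre lies over $M$. This proves the first assertion. It also shows that $\pi\circ\Phi$ is constant on every fibre over $Z\setminus\Gamma Z_0$.

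Now let $z\in Z_0$. For each $\gamma$, the map $x\mapsto\pi\Phi(\gamma x)=\alpha(\gamma,x)\pi\Phi(x)$ is constant on every piece of $\pi^{-1}(z)$. It therefore suffices to prove, for fixed $x,x'\in\pi^{-1}(z)$, that $\pi\Phi(\gamma x)=\pi\Phi(\gamma x')$ for all but finitely many $\gamma$. Consider
\[\tau(\gamma)=\alpha(\gamma,x)^{-1}\alpha(\gamma,x').\]
The cocycle identity gives $\tau(s\gamma)=\tau(\gamma)$ for $s\in S$ and $\gamma\notin F$. Hence $\tau$ takes finitely many values, and each level set is finite or a half-space. Let $C'=\tau^{-1}(t)$ be a half-space. Choose $r$ such that $\alpha(\Gamma,x)$ is $r$-dense, and let $C$ be the $r$-neighbourhood of $\alpha(C',x)$.

The set $C$ is infinite. An edge leaving $C$ is close both to the image of a point of $C'$ and to the image of a point outside $C'$. Since $\alpha(\cdot,x)$ is a quasi-isometry, these two points are a bounded distance apart, so they lie near one of the finitely many edges leaving $C'$. Thus $C$ is a half-space. By \eqref{eq:transport} and (A2), $\pi\Phi(x)=t\,\pi\Phi(x')$. Multiplying by $\alpha(\gamma,x)$ gives $\pi\Phi(\gamma x)=\pi\Phi(\gamma x')$ for all $\gamma\in C'$, as required.
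\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:removing}]
Only (2) remains. Extend the given Kakutani equivalence to $\Phi$ by Lemma~\ref{lem:basic}(3). By Lemma~\ref{lem:descent}, there is a non-empty clopen set $U\subset Z$ over which $\pi\circ\Phi$ is constant on fibres. Choose a continuous $b\colon Z\to\Gamma$ with $b(z)z\in U$ for all $z$. Since $\pi$ is a quotient map,
\[\psi(\pi(x))=\pi\Phi\bigl(b(\pi(x))x\bigr)\]
defines a continuous map $\psi\colon Z\to Z$. For $z=\pi(x)$ we have
\[\psi(\gamma z)=\alpha\bigl(b(\gamma z)\gamma b(z)^{-1},b(z)x\bigr)\,\psi(z).\]
The group element on the right depends only on $\gamma$ and $z$, by freeness, and it does so continuously. So $\psi$ is an orbit map. We have $\psi(M)\subset M$ by Lemma~\ref{lem:descent}. Also $\psi$ is not constant on any non-empty open set, because $\Phi$ is open and fibres are nowhere dense.

By Lemma~\ref{lem:generic}, $\psi$ coincides with some $g\in G$ on a non-empty open set $O$. We may assume that $b$ has a constant value $\gamma$ on $O$. Then $\Phi(\gamma x)=gx$ on $\pi^{-1}(O\setminus M)$, because the fibre through $gx$ is a point. By density this holds on $\pi^{-1}(O)$. Lemma~\ref{lem:basic}(2) completes the proof.
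\end{proof}

\section{A model for groups of matrices}\label{sec:model}

In \cite{MST} a single matrix is realized by rounding elementary shears. We perform this rounding on a compact group, which lets us treat countably many matrices at once and keep unique ergodicity.

\begin{proposition}\label{prop:model}
Let $\Bbbk\subset\Rb$ be a countable field and $H=\SLpm_d(\Bbbk)$. There are a uniquely ergodic system $(Y,\Zb^d)$ and a homomorphism $\sigma\colon H\to\out(Y,\Zb^d)$ with $A_\mu(\sigma(A))=A$ for all $A\in H$.
\end{proposition}

\begin{proof}
Let $\hat\Bbbk=\operatorname{Hom}(\Bbbk,\Rb/\Zb)$ be the compact dual of the discrete additive group $\Bbbk$. It is a $\Bbbk$-vector space via $(\lambda y)(\xi)=y(\lambda\xi)$. We regard $\Rb$ as a subspace through the continuous $\Bbbk$-linear injection $t\mapsto(\xi\mapsto t\xi+\Zb)$. Let $P=\{y\mid y(1)=0\}$, the dual of $\Bbbk/\Zb$. Then $P\cap\Rb=\Zb$. This subgroup is dense in $P$, since its annihilator in $\Bbbk$ is $\Zb$. So $\Zb^d$ acts freely on $P^d$ by translations, and the Haar measure $m$ is the only invariant probability measure.

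Call a function from $P^d$ to a Euclidean space \emph{tame} if it is bounded, Borel, and continuous on an open conull set. For $\lambda\in\Bbbk$ and $y\in P$, let $\{\lambda y\}\in[0,1)$ represent $y(\lambda)$. Then $\lambda y-\{\lambda y\}\in P$. The function $y\mapsto\{\lambda y_j\}$ on $P^d$ is tame. Indeed, it is locally constant if $\lambda$ is rational. Otherwise it is continuous off the kernel of a character of infinite order, which is a closed null set.

Let $G_0$ be the countable group of bijections of $P^d$ generated by the translations from $\Zb^d$, the reflection $y_1\mapsto-y_1$, and the shears
\[y_i\mapsto y_i+\lambda y_j-\{\lambda y_j\}\qquad(i\neq j,\ \lambda\in\Bbbk),\]
where the other coordinates are unchanged. The generators and their inverses preserve $m$ and have the form
\[g(y)=A_gy+v_g(y),\qquad A_g\in H,\quad v_g\colon P^d\to\Rb^d\text{ tame}.\]
Such maps are continuous on an open conull set, so precomposition with them preserves tameness. Hence every $g\in G_0$ has this form. For $n\in\Zb^d$ we get
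\begin{equation}\label{eq:linear}
\alpha_g(n,y):=g(y+n)-g(y)=A_gn+v_g(y+n)-v_g(y)\in P^d\cap\Rb^d=\Zb^d.
\end{equation}
As $v_g$ is bounded, $A_g$ is determined by $g$. The homomorphism $g\mapsto A_g$ is onto $H$, because the elementary matrices and the reflection generate $H$. If $A_g=1$, then $v_g(y)=g(y)-y$ takes finitely many values, all in $\Zb^d$.

The Borel sets with null boundary form a $G_0$-invariant Boolean algebra. It contains a base of the topology, the level sets of all $\alpha_g(n,\cdot)$, and the level sets of all $v_g$ with $A_g=1$. Choose a countable $G_0$-invariant subalgebra $\mathcal A$ that still contains a base and all these level sets. Let $Y$ be the Stone space of $\mathcal A$ modulo null sets. Then $G_0$ acts on $Y$, and $m$ induces an invariant measure $\mu$ of full support.

For $n\neq0$, the space $P^d$ has a finite partition into sets $J\in\mathcal A$ with $(J+n)\cap J=\emptyset$. So $\Zb^d$ acts freely on $Y$. For any $J\in\mathcal A$, the function $1_J$ lies between two continuous functions whose integrals are arbitrarily close. Its averages over large cubes therefore converge uniformly to $m(J)$ on $P^d$, and hence also on $Y$. Thus $Y$ is uniquely ergodic. It is minimal because $\mu$ has full support, and so it is a Cantor set.

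By the choice of $\mathcal A$, each $g\in G_0$ acts on $Y$ as a topological orbit equivalence with cocycle $\alpha_g$, and it lies in $[[Y,\Zb^d]]$ if $A_g=1$. This defines $\sigma$. Integrating \eqref{eq:linear} gives $A_\mu(g)=A_g$.
\end{proof}

\section{Conclusion of proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $Z$ be given by Proposition~\ref{prop:adding}. Then $(Z,\Gamma)$ is a system, and $G$ acts on it by topological orbit equivalences, by \eqref{eq:pullback}. Strictness shows that this action is faithful and has clopen fixed point sets. Let $X\to Z$ be given by Proposition~\ref{prop:removing}, and let $\pi$ be the composite $X\to Z\to Y$.

Elements of $G$ that coincide on an open subset of $Z$ coincide on its preimage in $X$. Since $Z$ is strict, (1) follows. The first assertion of (2) is Proposition~\ref{prop:removing}(2). With Lemma~\ref{lem:basic}(2), it shows that $G\to\out(X,\Gamma)$ is onto. By (1), an element $g$ acts as an element of $[[X,\Gamma]]$ if and only if $\bar g=1$. This proves (2).

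In case (3), we take $Z$ uniquely ergodic. Its measure has no atoms, and $X\to Z$ is one-to-one over the complement of a countable set. So $X$ is uniquely ergodic too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Topologically orbit equivalent systems have bi-Lipschitz equivalent acting groups by \cite[Theorem~3.2]{MST}, and Kakutani equivalent systems have quasi-isometric acting groups by \cite{Li}. We prove the other implications together.

Let $\Gamma$ be one of the groups. For each $i$, let $\Omega_i$ be a $(\Gamma\times\Gamma_i)$-space as in Theorem~\ref{thm:coupling}. The quotient $W_i=\Omega_i/\Gamma_i$ is compact, metrizable and totally disconnected, and $\Gamma$ acts freely on it. A minimal subset $Y\subset\prod_iW_i$ is a system. Apply Theorem~\ref{thm:extension} with trivial $\rho$, so that $G=[[Y,\Gamma]]\times Q$. Then $\Gamma\times Q$ acts freely on $X$, and $Q$ preserves the fibres of $X\to W_i$.

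Form the fibre product $\Omega_i'=\Omega_i\times_{W_i}X$. Let $\Gamma$ act diagonally, $\Gamma_i$ on the first factor, and $Q$ on the second. This is a free action of $\Gamma\times\Gamma_i\times Q$, and $\Omega_i'/\Gamma_i=X$. The fundamental domains in $\Omega_i$ pull back to $Q$-invariant compact open fundamental domains in $\Omega_i'$. Put $X_i=\Omega_i'/\Gamma$. The group $\Gamma_i\times Q$ acts freely on $X_i$, and $\Gamma_i$ acts minimally because $\Gamma$ does so on $X$.

After translating one of the two domains, their intersection $D$ is non-empty. It embeds as a $Q$-invariant clopen set into both $X$ and $X_i$. On $D$, the two orbit relations are both induced by the action of $\Gamma\times\Gamma_i$. So the identity of $D$ is a $Q$-equivariant Kakutani equivalence between $(X,\Gamma)$ and $(X_i,\Gamma_i)$.

In the bi-Lipschitz case we take the two domains equal. Then $X=D=X_i$ and $[[X,\Gamma_i]]=[[X,\Gamma]]$, and (1) follows from Theorem~\ref{thm:extension}(2).

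For (2), let $\phi\in\aut([[X_i,\Gamma_i]])$. Choose $\lambda\in\Gamma_i$ such that $U=D\cap(\lambda\phi)^{-1}(D)$ is non-empty. Through $D$, the map $\lambda\phi|_U$ is a Kakutani equivalence from $(X,\Gamma)$ to itself. So it coincides on a non-empty open set with some $\gamma q\in\Gamma\times Q$. Since $q$ preserves $D$, the element $\gamma$ maps an open subset of $D$ into $D$, and there it is locally given by elements of $\Gamma_i$. Lemma~\ref{lem:basic}(2) now gives $\phi\in[[X_i,\Gamma_i]]\,q$. Finally, $Q\cap[[X_i,\Gamma_i]]$ is trivial because $\Gamma_i\times Q$ acts freely. Hence $\out(X_i,\Gamma_i)\cong Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
Let $\Bbbk$ be the field generated by the entries of the matrices in $\rho(Q)$. Take $Y$ and $\sigma$ from Proposition~\ref{prop:model}, and apply Theorem~\ref{thm:extension} to $\sigma\circ\rho$. The resulting system $X$ is uniquely ergodic with $\out(X,\Zb^d)\cong Q$. By \eqref{eq:pullback}, the cocycle of $g\in G$ on $X$ is pulled back from $Y$, and the measure on $X$ projects to the one on $Y$. So the matrix of $g$ is $\rho(\bar g)$.

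Taking for $\rho$ an inclusion shows that every countable subgroup is an image. Conversely, for fixed $\mu$ the matrix $A_\mu(\phi)$ depends only on $\alpha_\phi$, and there are only countably many such cocycles by Lemma~\ref{lem:basic}(1).
\end{proof}

\section{Further directions}\label{sec:further}

Our construction preserves unique ergodicity but does not create it. Suppose that amenable groups $\Gamma_i$ already act freely, minimally and uniquely ergodically on one Cantor set $Y$ with a common topological full group. Applying Theorem~\ref{thm:extension} to $Y$ then gives a uniquely ergodic $X$ in Theorem~\ref{thm:main}(1), for every $Q$. We have not been able to decide whether two bi-Lipschitz equivalent amenable groups always have such actions.

For a non-abelian nilpotent group, \cite{MST} provides a representation on the real cohomology algebra, and we have not determined its possible images. Theorem~\ref{thm:extension} reduces their realization to finding a suitable base system, as in Proposition~\ref{prop:model}.

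Finally, the systems constructed here are never subshifts, since the infinite fibres in Section~\ref{sec:removing} rule out expansiveness. It would be interesting to know for which groups $\Gamma_i$ and $Q$ Theorem~\ref{thm:main} holds with expansive actions.

\end{document}
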